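\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Ki}{\mathcal K_\infty}
\newcommand{\vph}{\varphi}
\newcommand{\eps}{\varepsilon}

\title{Necessary and sufficient dwell-time conditions\\ for infinite dimensional impulsive systems\\ by time-invariant Lyapunov and Chetaev functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study input-to-state stability (ISS) of nonlinear impulsive systems on Banach spaces with dwell-times in an interval $[\theta_1,\theta_2]$. Dashkovskiy and Slynko gave a sufficient condition in terms of one Lyapunov and one Chetaev function, both independent of time. We replace the Chetaev function by a finite chain of time-invariant functions for each level of the Lyapunov function. If $0<\theta_1<\theta_2$ and the system depends continuously on the state, the resulting condition is necessary and sufficient for uniform ISS. Chains of length $2\lceil\theta_1/(\theta_2-\theta_1)\rceil+1$ always suffice. A rotation and a transport equation show that this number is optimal, that in general no finite number suffices for $\theta_1=\theta_2$, and that for nonlinear systems the dependence on the level cannot be removed.
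\end{abstract}

\section{Introduction}

The stability of an impulsive system depends on its flow, on its jumps and on the time between the jumps. The classical dwell-time theorems for ISS follow a single function $V(x)$ and compare its decay in one part of the dynamics with its growth in the other. This is done in \cite{HLT} for linear rates and in \cite{DM} for nonlinear rates on Banach spaces; estimates that are uniform over classes of impulse sequences are obtained in \cite{MH}. The hypotheses of such theorems involve only the Lie derivative of $V$ and the jump map, but a balance of this kind needs the flow or the jumps to be stable.

Dashkovskiy and Slynko \cite{DS} removed this restriction while keeping all functions independent of time. They add a Chetaev function $W$, whose sign separates a region where the flow decreases $V$ from a forward invariant region where the jumps decrease $V$. Two integral inequalities with a margin $\delta>0$ then give ISS for each impulse sequence with dwell-times in $[\theta_1,\theta_2]$. A related sufficient condition with higher order derivatives of $V$ is given in \cite{DS2}. Neither paper contains a converse theorem, and the construction of the auxiliary functions is left open in \cite{DS}.

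The necessary and sufficient conditions known to us are of a different kind. For a fixed impulse sequence, ISS is characterized in \cite{BAB,BA} by Lyapunov functions that depend on time. For linear systems on Banach spaces, stability over a range of dwell-times is characterized in \cite{BFP} by functionals that depend on a timer, and by inequalities that contain the semigroup itself. The general converse theorem of \cite{BM} concerns time-invariant flows, so it does not give time-invariant functions for time-triggered jumps. It is therefore natural to ask whether differential inequalities for functions of the state alone can detect every stable range of dwell-times, and how many functions are needed.

We answer both questions. To a level $a$ of $V$ we attach functions $W_1,\dots,W_m$ of the state. Those with odd index show that a solution stays in a certain set for long enough, and those with even index show that it enters the next set soon enough. A jump from the last set leads to a lower level of $V$. Theorem \ref{th1} states that such chains imply uniform ISS, and that every uniformly ISS system that is continuous in the state has chains of length
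\begin{equation}\label{mstar}
m_*=2\Big\lceil\frac{\theta_1}{\theta_2-\theta_1}\Big\rceil+1,\qquad 0<\theta_1<\theta_2 .
\end{equation}
No part of the interval is lost, and $m_*$ depends neither on the system nor on the space. For example, three functions suffice if $\theta_2\ge2\theta_1$. The main theorem of \cite{DS} follows from chains of length two, with a uniform estimate and without the margin $\delta$ (Corollary \ref{cor1}). For a linear system a single chain is enough (Corollary \ref{cor2}).

We then show that this result cannot be improved by choosing other differential inequalities between continuous functions (Theorem \ref{th2}). There is a linear system that needs $m_*$ functions. If $\theta_1=\theta_2$, no finite number is enough for it. There is also a nonlinear system for which no finite family serves all levels at once.

The alternation used in a chain comes from real-time logic. There a constraint over a nondegenerate time interval is expressed by nesting ``always'' and ``eventually'' over intervals that start at zero \cite{HR}, and is monitored by a number of clocks of the same order as \eqref{mstar}, see \cite{AFH,MNP}. Barrier and Lyapunov type certificates for single temporal operators appear, for example, in \cite{HMS,Mal}. What we add is the characterization of ISS, the construction of continuous chains in the presence of disturbances, and the matching lower bounds.

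\section{Preliminaries}

We use the standard comparison classes $\mathcal P$, $\Ki$ and $\mathcal{KL}$; in particular, $\mathcal P$ consists of the continuous functions $\R_+\to\R_+$ that vanish exactly at zero. For $\rho\in\Ki$ and $k\in\Z$, the $k$th iterate of $\rho$ is $\rho^k$. We put $s_+=\max\{s,0\}$. Sums and differences of intervals are taken pointwise.

Let $D_+$ be the lower right Dini derivative. If $w:[p,q]\to\R$ is upper semicontinuous and $\ell$ is affine with $w(p)\ge\ell(p)$, then
\begin{equation}\label{cmp}
D_+w(t)>\ell'\ \text{ at all }t\in[p,q)\text{ with }w(t)\ge\ell(t)\quad\Longrightarrow\quad w(q)\ge\ell(q).
\end{equation}
Indeed, the largest point of the closed set $\{w\ge\ell\}$ must be $q$.

Three known results will be used.
\begin{itemize}
\item Sontag's lemma \cite[Proposition 7]{Son}: for $\beta\in\mathcal{KL}$ and $\lambda>0$ there are $\alpha,\bar\alpha\in\Ki$ with $\alpha(\beta(s,t))\le e^{-\lambda t}\bar\alpha(s)$ for all $s,t\ge0$.
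\item The Borsuk--Ulam theorem \cite{Mat}: if $M>m$, every continuous map from the boundary of $[-1,1]^M$ to $\R^m$ takes the same value at some pair of points $p$, $-p$.
\item The Banach--Mazur theorem \cite[Section 2.3]{AK}: for every separable Banach space $E$ there is a linear map $Q:\ell^1\to E$ that maps the open unit ball onto the open unit ball.
\end{itemize}

\section{Stability notions}

We work in the setting of \cite{DS}. Let $X$ be a Banach space and let $U_1,U_2$ be subsets of normed spaces that contain zero. Let $\mathcal U_1$ be a set of bounded signals $\R\to U_1$ that contains zero and is invariant under the shifts $\mathcal S_tu=u(\cdot+t)$, and let $\mathcal U_2=\ell^\infty(\Z_+,U_2)$. Both carry the supremum norm.

\begin{definition}
An impulsive system $\Sigma$ consists of a jump map $g:X\times U_2\to X$ and a flow $\phi_c:\R_+\times X\times\mathcal U_1\to X$ with the following properties.

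$(\Sigma1)$ The map $t\mapsto\phi_c(t,x,u)$ is continuous and $\phi_c(0,x,u)=x$.

$(\Sigma2)$ $\phi_c(t+s,x,u)=\phi_c(s,\phi_c(t,x,u),\mathcal S_tu)$ for $s,t\ge0$.

$(\Sigma3)$ The state $\phi_c(t,x,u)$ depends on $u$ only through $u|_{[0,t)}$. For $u,v\in\mathcal U_1$, the signal $u\diamond_tv$, equal to $u$ before $t$ and to $v(\cdot-t)$ from $t$ on, belongs to $\mathcal U_1$.
\end{definition}

Property $(\Sigma3)$ is needed only for the converse statements. It gives
\begin{equation}\label{conc}
\phi_c(s,\phi_c(t,x,u),v)=\phi_c(t+s,x,u\diamond_tv).
\end{equation}

Let $\mathcal E=\{\tau_k\}_{k\ge0}$ be strictly increasing and unbounded, and put $T_k=\tau_{k+1}-\tau_k$. For $(d_1,d_2)\in\mathcal U_1\times\mathcal U_2$, the solution $\phi(t)=\phi(t,t_0,x,d_1,d_2)$ equals $\phi_c(t-t_0,x,\mathcal S_{t_0}d_1)$ up to the first $\tau_k\ge t_0$. After that,
\[
\phi(\tau_k^+)=g(\phi(\tau_k),d_2(k)),\qquad
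\phi(t)=\phi_c(t-\tau_k,\phi(\tau_k^+),\mathcal S_{\tau_k}d_1),\quad t\in(\tau_k,\tau_{k+1}].
\]
As in \cite{DS}, we impose the following bounds.

\begin{assumption}\label{as1}
There are $\xi,\eta\in\Ki$ and, for every $\tau>0$, functions $\xi_\tau,\eta_\tau\in\Ki$ such that
\[
\|g(x,\mu)\|\le\xi(\|x\|)+\eta(\|\mu\|),\qquad
\|\phi_c(t,x,u)\|\le\xi_\tau(\|x\|)+\eta_\tau(\|u\|),\quad 0\le t\le\tau .
\]
\end{assumption}

We call $\Sigma$ \emph{continuous} if all maps $\phi_c(t,\cdot,u)$ and $g(\cdot,\mu)$ are continuous. We call it \emph{regular} if, for every $r>0$, those of these maps with $t,\|u\|,\|\mu\|\le r$ are uniformly equicontinuous on the ball $\|x\|\le r$. A Lipschitz estimate on bounded sets is sufficient for regularity.

From now on $0\le\theta_1\le\theta_2$ are fixed, $\theta_2>0$, and $\Delta=\theta_2-\theta_1$.

\begin{definition}
$\Sigma$ is \emph{uniformly ISS} over $[\theta_1,\theta_2]$ if there are $\beta\in\mathcal{KL}$ and $\gamma\in\Ki$ such that
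\begin{equation}\label{iss}
\|\phi(t,t_0,x,d_1,d_2)\|\le\beta(\|x\|,t-t_0)+\gamma(d),\qquad d=\max\{\|d_1\|,\|d_2\|\},
\end{equation}
for all $\mathcal E$ with $\theta_1\le T_k\le\theta_2$, all $t\ge t_0\ge\tau_0-\theta_2$, and all $x,d_1,d_2$.
\end{definition}

Earlier initial times are covered by Assumption \ref{as1}, with $\beta$ and $\gamma$ depending on $\tau_0-t_0$. So uniform ISS implies the property proved in \cite{DS}, where $\beta$ and $\gamma$ may depend on $t_0$ and $\mathcal E$.

For $W:X\to\R$ we define the Lie derivative by
\[
\dot W(x,u)=\liminf_{t\to0+}\frac{W(\phi_c(t,x,u))-W(x)}{t}.
\]
The letter $V$ always denotes a function on $X$ such that, for some $\alpha_1,\alpha_2\in\Ki$,
\begin{equation}\label{sand}
\alpha_1(\|x\|)\le V(x)\le\alpha_2(\|x\|),\qquad x\in X.
\end{equation}

\begin{definition}\label{chain}
Let $a,b,\epsilon>0$, let $W_1,\dots,W_m:X\to\R$ be upper semicontinuous, and let $h_1,\dots,h_m\ge0$. Put
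\begin{gather*}
G_0=\{V\le a\},\qquad
G_j=\begin{cases}\{W_j\ge0\},&j\text{ odd},\\ G_{j-1}\cap\{W_j\ge0\},&j\text{ even},\end{cases}\\
l_j=\sum_{i\le j,\ i\text{ even}}h_i,\qquad r_j=\sum_{i\le j,\ i\text{ odd}}h_i .
\end{gather*}
These data form a \emph{Chetaev chain} of length $m$ from $a$ to $b$ with input bound $\epsilon$ if the following holds for all inputs with $\|u\|,\|\mu\|\le\epsilon$, which we call admissible.

(C1) For odd $j$ we have $W_j\ge h_j$ on $G_{j-1}$, and
\[
W_j(x)>0\ \Rightarrow\ \dot W_j(x,u)\ge-1.
\]

(C2) For even $j$ we have $W_j\ge-h_j$ on $G_{j-1}$. Whenever $\phi_c(t,x,u)\in G_{j-1}$ for all small $t\ge0$, the function $t\mapsto W_j(\phi_c(t,x,u))$ is right-continuous at $0$, and
\[
W_j(x)<0\ \Rightarrow\ \dot W_j(x,u)\ge1.
\]

(C3) $V(g(x,\mu))\le b$ for $x\in G_m$.

(C4) The dwell-time conditions $l_m\le\theta_1$ and $\theta_2\le r_m$ hold, and $l_j\le r_j$ for all $j$.
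\end{definition}

The rates $\pm1$ are only a normalization. A rate $\pm\vph(W_j)$ with a positive continuous $\vph$ is reduced to $\pm1$ by passing to the function $\int_0^{W_j}ds/\vph(s)$. Then $l_m$ and $r_m$ become sums of integrals of the type used in \cite{DM,DS}.

\begin{definition}\label{lf}
$V$ is an \emph{ISS-Lyapunov function with Chetaev chains} if there are $\rho,\eps\in\Ki$, with $\rho(a)<a$ for $a>0$, such that for each of the \emph{levels} $a=\rho^k(1)$, $k\in\Z$, there is a Chetaev chain from $a$ to $\rho(a)$ with input bound $\eps(a)$.
\end{definition}

\section{Main result}

\begin{theorem}\label{th1}
Let $\Sigma$ satisfy Assumption \ref{as1}.

{\rm(a)} If $\Sigma$ has an ISS-Lyapunov function with Chetaev chains, then it is uniformly ISS over $[\theta_1,\theta_2]$.

{\rm(b)} Conversely, let $0<\theta_1<\theta_2$, and let $\Sigma$ be continuous and uniformly ISS over $[\theta_1,\theta_2]$. Then it has a lower semicontinuous ISS-Lyapunov function with Chetaev chains, all of the length $m_*$ given by \eqref{mstar}.

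{\rm(c)} If $\Sigma$ in {\rm(b)} is regular, then $V$ and all $W_j$ can be chosen uniformly continuous on bounded sets.
\end{theorem}

Part (a) rests on Proposition \ref{prop1} and Lemma \ref{lem1}. The function $V$ is constructed in Lemma \ref{lem2}, and the chains in Lemmas \ref{lem3} and \ref{lem4}. We describe one period of flow followed by a jump by
\[
F(x,w)=g(\phi_c(T,x,u),\mu),\qquad w=(T,u,\mu)\in[\theta_1,\theta_2]\times\mathcal U_1\times U_2,
\]
and write $|w|=\max\{\|u\|,\|\mu\|\}$. When $x$ and $u$ are clear, $x(t)$ stands for $\phi_c(t,x,u)$.

\begin{proposition}\label{prop1}
Let Assumption \ref{as1} hold, and let $\rho,\eps\in\Ki$ with $\rho(a)<a$ for $a>0$. Suppose that
\begin{equation}\label{cycle}
V(x)\le a,\quad |w|\le\eps(a)\quad\Longrightarrow\quad V(F(x,w))\le\rho(a)
\end{equation}
for all levels $a=\rho^k(1)$, $k\in\Z$. Then $\Sigma$ is uniformly ISS over $[\theta_1,\theta_2]$.
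\end{proposition}

\begin{proof}
Renumber the impulses so that $\tau_0$ is the first one in $[t_0,\infty)$. Then $\tau_0-t_0\le\theta_2$. Put $v_k=V(\phi(\tau_k^+))$ and $e=\eps^{-1}(d)$.

Since $\rho$ has no positive fixed point, the levels accumulate exactly at $0$ and $\infty$. For $s>0$ let $\hat s$ be the least level not below $s$, and let $\hat0=0$. Then $\hat s\le\rho^{-1}(s)$. We claim that $v_k\le a_k:=\max\{\rho^k(\hat v_0),\hat e\}$. This is clear for $k=0$. Suppose it holds for $k$. If $a_k>0$, then $a_k$ is a level with $d\le\eps(a_k)$, so $v_{k+1}\le\rho(a_k)\le a_{k+1}$. If $a_k=0$, then \eqref{cycle} applies at every level and $v_{k+1}=0$. Hence
\[
v_k\le\max\{\rho^{k-1}(v_0),\ \rho^{-1}(\eps^{-1}(d))\}.
\]

Assumption \ref{as1} with $\tau=\theta_2$ and \eqref{sand} give $\sigma\in\Ki$, independent of $\mathcal E$ and $t_0$, with $\sigma(s)\ge s$ and the following properties. The number $v_0$, and $\|\phi(t)\|$ on $[t_0,\tau_0]$, are at most $\sigma(\max\{\|x\|,d\})$. On $(\tau_k,\tau_{k+1}]$ we have $\|\phi(t)\|\le\sigma(\max\{v_k,d\})$. On the latter interval $t-t_0\le(k+2)\theta_2$. Therefore, with a fixed $\gamma\in\Ki$,
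\[
\|\phi(t)\|\le\big(\sigma\circ\rho^{\lfloor(t-t_0)/\theta_2\rfloor-3}\circ\sigma\big)(\|x\|)+\gamma(d),\qquad t\ge t_0 .
\]
As $\rho^k(s)$ decreases to zero in $k$, linear interpolation in time gives a $\mathcal{KL}$ majorant of the first term.
\end{proof}

\begin{lemma}\label{lem1}
Consider a Chetaev chain and a solution $x(\cdot)$ of the flow with an admissible input.

{\rm(i)} If $j$ is odd and $x(t)\in G_{j-1}$, then $x([t,t+h_j])\subset G_j$.

{\rm(ii)} If $j$ is even and $x([t,t+h_j])\subset G_{j-1}$, then $x(t+h_j)\in G_j$.

{\rm(iii)} If $x(0)\in G_0$, then $x([l_j,r_j])\subset G_j$ for all $j$. In particular, $V(F(x,w))\le b$ whenever $V(x)\le a$ and $|w|\le\epsilon$.
\end{lemma}

\begin{proof}
In (i) and (ii) we may assume $t=0$ and $h:=h_j>0$. The function $y(s)=W_j(x(s))$ is upper semicontinuous.

(i) We have $y(0)\ge h$. For $0<q<h$ apply \eqref{cmp} on $[0,q]$ with $\ell(s)=h-cs$, where $1<c<h/q$. Since $\ell>0$ there, (C1) gives $y(q)>0$. Upper semicontinuity gives $y(h)\ge0$.

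(ii) Suppose that $y(h)<0$. If $y<0$ on $[p,h]$, then (C2) and \eqref{cmp}, with slopes tending to $1$, give $y(h)\ge y(p)+h-p$. This is impossible for $p=0$, because $y(0)\ge-h$. So there is a last time $t^*<h$ with $y(t^*)\ge0$. Then $y(p)\le y(h)<0$ for all $p\in(t^*,h]$, which contradicts right-continuity at $t^*$.

(iii) The first assertion follows from (i) and (ii) by induction, since all intervals $[l_j,r_j]$ are nonempty. The second follows from (C3) and $[\theta_1,\theta_2]\subset[l_m,r_m]$.
\end{proof}

\begin{remark}\label{rem1}
Condition (C3) was used only at states reached from $G_0$ within time $\theta_2$ under admissible inputs. In Theorem \ref{th1}(a) it is enough to check it at these states.
\end{remark}

The next lemma is a Banach space version of the discrete-time converse theorem of \cite{JW}. It uses the classical device of summing truncated suprema along solutions, see for example \cite{BM}.

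\begin{lemma}\label{lem2}
Let $\theta_1>0$, and let $\Sigma$ satisfy Assumption \ref{as1} and be continuous and uniformly ISS over $[\theta_1,\theta_2]$. Then there are a lower semicontinuous $V$ with \eqref{sand} and $\rho,\eps\in\Ki$ such that $\rho(a)<a$ and \eqref{cycle} hold for all $a>0$. If $\Sigma$ is regular, then $V$ is uniformly continuous on bounded sets.
\end{lemma}

\begin{proof}
Let $x_0=x$ and $x_{k+1}=F(x_k,w_k)$. By \eqref{conc}, $x_1,\dots,x_k$ are the states after the first $k$ jumps of one solution of $\Sigma$. Thus $\|x_k\|\le\beta(\|x\|,k\theta_1)+\gamma(\max_{j<k}|w_j|)$. Sontag's lemma, applied to $2\beta$, gives $\alpha,\bar\alpha,\bar\gamma\in\Ki$ with
\begin{equation}\label{disc}
\alpha(\|x_k\|)\le\max\big\{4^{-k}\bar\alpha(\|x\|),\ \max_{j<k}\bar\gamma(|w_j|)\big\}.
\end{equation}
For $i\in\Z$ define
\[
V_i(x)=\sup\big\{2^k\big(\alpha(\|x_k\|)-2^i\big)_+:\ k\ge0,\ \bar\gamma(|w_j|)\le2^i\text{ for all }j\big\}.
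\]
By \eqref{disc}, a term with index $k$ is at most $2^k(4^{-k}\bar\alpha(\|x\|)-2^i)_+$. Hence
\begin{equation}\label{Vi}
(\alpha(\|x\|)-2^i)_+\le V_i(x)\le(\bar\alpha(\|x\|)-2^i)_+ ,
\end{equation}
and on a bounded set only finitely many $k$ contribute. So $V_i$ is lower semicontinuous, and in the regular case it is uniformly continuous on bounded sets. By its definition,
\begin{equation}\label{half}
\bar\gamma(|w|)\le2^i\quad\Longrightarrow\quad V_i(F(x,w))\le V_i(x)/2 .
\end{equation}

Put $c_i=\bar\alpha(\alpha^{-1}(2^{i+2}))$ and
\[
V(x)=\sum_{i\in\Z}2^i\min\{1,V_i(x)/c_i\}.
\]
By \eqref{Vi} only terms with $2^i<\bar\alpha(\|x\|)$ occur. Therefore $V(x)\le2\bar\alpha(\|x\|)$, the series converges uniformly on bounded sets, and $V$ inherits the continuity properties of the $V_i$. Define $\omega\in\Ki$ by $\omega^{-1}(s)=\alpha^{-1}\big(s+\bar\alpha(\alpha^{-1}(4s))\big)$. If $2^i\le\omega(\|x\|)$, then $V_i(x)\ge c_i$, so the $i$th term takes its maximal value $2^i$. Thus $V(x)\ge\omega(\|x\|)$, and \eqref{sand} holds.

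Suppose first that $\bar\gamma(|w|)<\omega(\|x\|)$, and replace $x$ by $F(x,w)$. No term of the series increases: those with $2^i\le\omega(\|x\|)$ are maximal at $x$, and \eqref{half} applies to all others. For the index $i$ with $2^{i+1}\le\alpha(\|x\|)<2^{i+2}$ we have $2^i\le V_i(x)<c_i$ by \eqref{Vi}. This term is not maximal, so \eqref{half} applies to it and
\[
V(F(x,w))\le V(x)-\nu(x),\qquad \nu(x):=4^i/(2c_i).
\]
Suppose next that $\omega(\|x\|)\le\bar\gamma(|w|)$. Then Assumption \ref{as1} gives $V(F(x,w))\le\sigma(|w|)$ with a fixed $\sigma\in\Ki$.

Let $\eps(a)=\sigma^{-1}(a/2)$, $\nu_1(0)=0$, and
\[
\nu_1(a)=\min\big\{a/2,\ \inf\{\nu(x):a/2\le V(x)\le a\}\big\},\qquad a>0.
\]
In both cases, $V(x)\le a$ and $|w|\le\eps(a)$ imply $V(F(x,w))\le a-\nu_1(a)$. By \eqref{sand}, $\nu_1$ is bounded away from zero on compact subsets of $(0,\infty)$. Hence $\nu_2(a)=\inf_{s\ge0}\{\nu_1(s)+|a-s|/2\}$ is positive for $a>0$. It is $\frac12$-Lipschitz and at most $\nu_1$. We take $\rho(a)=a-\nu_2(a)$.
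\end{proof}

For the next two lemmas let $0<\theta_1<\theta_2$, $n=\lceil\theta_1/\Delta\rceil$ and $m=m_*=2n+1$. Choose
\[
h_1=\dots=h_{2n}=\theta_1/n,\qquad h_m=\Delta .
\]
Then $0<h_j\le\Delta$, $0\le r_j-l_j\le\Delta$, $l_m=\theta_1$ and $r_m=\theta_2$, so (C4) holds. The intervals $I_j=[\theta_1-l_j,\theta_2-r_j]\subset[0,\theta_2]$ are nonempty, and
\begin{equation}\label{Ij}
\begin{gathered}
I_0=[\theta_1,\theta_2],\qquad I_m=\{0\},\\
I_{j-1}=I_j+[0,h_j]\quad(j\text{ odd}),\qquad I_j=I_{j-1}-[0,h_j]\quad(j\text{ even}).
\end{gathered}
\end{equation}

\begin{lemma}\label{lem3}
Let $\Sigma$ be continuous and $V$ lower semicontinuous. Suppose that $V(F(x,w))\le b$ whenever $V(x)\le a$ and $|w|\le\epsilon$. Then there is a Chetaev chain of length $m_*$ from $a$ to $b$ with input bound $\epsilon$.
\end{lemma}

\begin{proof}
Consider the set of safe jump times
\[
S(x)=\{s\ge0:\ V(g(\phi_c(s,x,u),\mu))\le b\ \text{ for all admissible }u,\mu\}.
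\]
It is closed, and so is $\{x:s\in S(x)\}$ for each $s$. We have $I_0\subset S(x)$ on $G_0$. By \eqref{conc}, along a solution with an admissible input,
\begin{equation}\label{S}
S(x(t))\supset(S(x)-t)\cap\R_+ .
\end{equation}
With the convention $\max\emptyset=-1$, define
\begin{align*}
W_j(x)&=\max\{z\in[0,h_j]:\ I_j+[0,z]\subset S(x)\}, && j\text{ odd},\\
W_j(x)&=\max\{z\in[0,h_j]:\ I_{j-1}-[0,z]\subset S(x)\}-h_j, && j\text{ even}.
\end{align*}
These functions have closed superlevel sets. By \eqref{Ij}, $G_j=\{x:I_j\subset S(x)\}$ for $j\ge1$. This gives (C3) and the required bounds for $W_j$ on $G_{j-1}$.

For odd $j$, \eqref{S} gives $W_j(x(t))\ge W_j(x)-t$ for $0\le t\le W_j(x)$, which proves (C1). Let $j$ be even and $x([0,t])\subset G_{j-1}$, and put $z=W_j(x)+h_j$. Applying \eqref{S} from every point of this arc, we see that $S(x(t))$ contains $(I_{j-1}-[0,z+t])\cap\R_+$. Hence $W_j(x(t))\ge\min\{0,W_j(x)+t\}$. Together with upper semicontinuity, this proves (C2).
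\end{proof}

These functions can be discontinuous even for a linear system. To obtain continuous ones we replace the constraints by penalties. This costs a small part of the decay of $V$, but none of the dwell-time interval.

\begin{lemma}\label{lem4}
Let $\Sigma$ be regular and satisfy Assumption \ref{as1}, and let $V$ be uniformly continuous on bounded sets. Suppose that $V(F(x,w))\le b_0$ whenever $V(x)\le a$ and $|w|\le\epsilon$. Then for every $b>b_0$ there is a Chetaev chain of length $m_*$ from $a$ to $b$ with input bound $\epsilon$ whose functions are uniformly continuous on bounded sets.
\end{lemma}

\begin{proof}
All inputs in this proof are admissible. Put
\[
P_j(x)=\sup\{V(g(\phi_c(s,x,u),\mu)):\ s\in I_j,\ u,\ \mu\}.
\]
This supremum, and the infima and suprema below, are taken over families that are uniformly bounded and uniformly equicontinuous on bounded sets. So all functions that we define are uniformly continuous on bounded sets. From \eqref{conc} and \eqref{Ij} we get
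\begin{align}
P_j(x(s))&\le P_{j-1}(x), && 0\le s\le h_j,\quad j\text{ odd},\label{Podd}\\
P_j(x(s))&\le\max_{0\le \tau\le s}P_{j-1}(x(\tau)), && s\ge h_j,\quad j\text{ even}.\label{Peven}
\end{align}
For \eqref{Peven}, write a point of $I_j$ as $s'-t$ with $s'\in I_{j-1}$ and $t\in[0,h_j]$. A state reached from $x(s)$ in time $s'-t$ is then reached from $x(s-t)$ in time $s'$.

Let $\delta=(b-b_0)/(2m)$, $b_j=b_0+2j\delta$ and $\Lambda=2\Delta/\delta$. We construct the $W_j$ successively so that
\begin{equation}\label{ind}
G_j\subset\{P_j\le b_j\}.
\end{equation}
For $j=0$ this is the hypothesis, and for $j=m$ it is (C3).

\emph{Odd $j$.} Put $f=\Lambda(b_j-P_j)$ and
\[
Y(x)=\inf\{s+f(\phi_c(s,x,u))_+:\ 0\le s\le h_j,\ u\},\qquad W_j=\min\{f,Y,h_j\}.
\]
Since $Y\ge0$, we have $G_j=\{f\ge0\}$, which gives \eqref{ind}. For $x\in G_{j-1}$, \eqref{Podd} gives $f(x(s))\ge2\Lambda\delta\ge h_j$ on $[0,h_j]$, so $W_j(x)=h_j$.

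Let $W_j(x)>0$ and fix $u$. Then $f(x(t))>0$ for small $t\ge0$. As $Y\le f_+$, we have $W_j=\min\{Y,h_j\}$ at these points. By \eqref{conc},
\[
Y(x(t))+t=\inf\{s+f(\phi_c(s,x,u\diamond_tv))_+:\ t\le s\le t+h_j,\ v\}\ge\min\{Y(x),h_j\}.
\]
Thus $W_j(x(t))\ge W_j(x)-t$ for small $t$, and (C1) holds.

\emph{Even $j$.} Put
\[
J(s,x,u)=s-\Lambda\big(b_j-P_j(x(s))\big)_+-\Lambda\max_{0\le\tau\le s}\big(P_{j-1}(x(\tau))-b_{j-1}-\delta\big)_+ ,
\]
\[
Z(x)=\sup\{J(s,x,u):\ 0\le s\le h_j,\ u\},\qquad W_j=-Z.
\]
Clearly $W_j\ge-h_j$. For $s\ge h_j$, \eqref{Peven} shows that the two penalties add up to at least $\Lambda(b_j-b_{j-1}-\delta)=2\Delta$. Hence $J(s,x,u)\le0$ for $h_j\le s\le2h_j$.

Let $x\in G_{j-1}$ and fix $u$. For small $t\in(0,h_j]$ we have $P_{j-1}(x(\tau))\le b_{j-1}+\delta$ on $[0,t]$. For such $t$, all $s\in[0,h_j]$ and all $v$,
\[
J(s,x(t),v)+t=J(s+t,x,u\diamond_tv)\le\max\{Z(x),0\}.
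\]
If $W_j(x)<0$, this gives $Z(x(t))\le Z(x)-t$, so (C2) holds. Finally, let $x\in G_{j-1}$ and $P_j(x)>b_j$. Then both penalties in $J(s,x,0)$ vanish for small $s>0$. Hence $Z(x)>0$ and $x\notin G_j$. This proves \eqref{ind}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th1}]
(a) Lemma \ref{lem1}(iii) gives \eqref{cycle} at every level, and Proposition \ref{prop1} applies.

(b) Take $V,\rho,\eps$ from Lemma \ref{lem2}. For each $a>0$ apply Lemma \ref{lem3} with $b=\rho(a)$ and $\epsilon=\eps(a)$.

(c) Apply Lemma \ref{lem4} instead, with $b_0=\rho(a)$ and $b=\tilde\rho(a):=(a+\rho(a))/2$. Then Definition \ref{lf} holds with $\tilde\rho$.
\end{proof}

We now return to the situation of \cite{DS}. Let $V$ and $W$ be continuous, with Lie derivatives that exist as limits, and put $G^\pm=\{\pm W\ge0\}$. Suppose that there are $\chi\in\Ki$ and $\vph_i,\psi_i\in\mathcal P$ such that, for $x\ne0$ with $\|x\|\ge\chi(\max\{\|u\|,\|\mu\|\})$,
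\begin{equation}\label{pair}
\begin{aligned}
x\in G^-&\ \Rightarrow\ \dot V(x,u)\le-\vph_1(V(x)),\quad V(g(x,\mu))\le\psi_1(V(x)),\\
x\in G^+&\ \Rightarrow\ \dot V(x,u)\le\vph_2(V(x)),\quad V(g(x,\mu))\le\psi_2(V(x)),\\
W(x)=0&\ \Rightarrow\ \dot W(x,u)>0 .
\end{aligned}
\end{equation}
These are the hypotheses of \cite{DS} in the form used in the proof there, that is, at nonzero states and along all input signals.

\begin{corollary}\label{cor1}
Let Assumption \ref{as1}, \eqref{sand} and \eqref{pair} hold. If
\begin{equation}\label{dt}
\int_s^{\psi_1(s)}\frac{dz}{\vph_1(z)}<\theta_1,\qquad
\int_{\psi_2(s)}^s\frac{dz}{\vph_2(z)}>\theta_2\qquad\text{for all }s>0,
\end{equation}
then $\Sigma$ is uniformly ISS over $[\theta_1,\theta_2]$. If $\theta_1>0$ and \eqref{dt} fails at some $s$, then there is a scalar system that satisfies the other hypotheses with the same $\vph_i,\psi_i$ and is not ISS for some constant dwell-time in $[\theta_1,\theta_2]$.
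\end{corollary}

The proof, given in the Appendix, builds a chain of length two from $V$ and $W$. Theorem 1 of \cite{DS} requires \eqref{dt} with $\theta_1-\delta$ and $\theta_2+\delta$, and gives ISS for each $\mathcal E$ separately.

For linear systems the dependence on the level disappears.

\begin{corollary}\label{cor2}
Let $\phi_c(t,\cdot,\cdot)$ and $g$ be linear, let Assumption \ref{as1} hold, and let $0<\theta_1<\theta_2$. Then $\Sigma$ is uniformly ISS over $[\theta_1,\theta_2]$ if and only if there are an equivalent norm $V$, numbers $q\in(0,1)$ and $\epsilon>0$, and one Chetaev chain from $1$ to $q$ with input bound $\epsilon$ that consists of $m_*$ globally Lipschitz functions.
\end{corollary}

\begin{proof}
Given such a chain, the functions $W_j(\cdot/a)$ form a chain from $a$ to $qa$ with input bound $\epsilon a$, and Theorem \ref{th1}(a) applies.

Conversely, for zero inputs \eqref{iss} and linearity give $\|x_k\|\le\beta(1,k\theta_1)\|x\|$, with $x_k$ as in Lemma \ref{lem2}. By iteration, $\|x_k\|\le Cq_0^k\|x\|$ for some $C>0$ and $q_0\in(0,1)$. Let $V(x)=\sup q_0^{-k}\|x_k\|$, taken over all $k\ge0$ and all dwell-times with zero inputs. This is an equivalent norm, and $V(F(x,w))\le q_0V(x)+C'|w|$ for some $C'$. Choose $\epsilon$ and $q$ with $b_0:=q_0+C'\epsilon<q<1$ and apply Lemma \ref{lem4}. Each family of functions in its proof now has a common global Lipschitz constant.
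\end{proof}

\begin{remark}
Let $\theta_1=\theta_2=\theta>0$, and let $\Sigma$ be regular, satisfy Assumption \ref{as1} and be uniformly ISS. Suppose that $\phi_c(t,x,u)\to\phi_c(\theta,x,u)$ as $t\to\theta+$, uniformly for bounded $x$ and $u$. Then for each $a$ the estimate of Lemma \ref{lem2} persists, with a slightly larger right-hand side, on an interval $[\theta,\theta+\delta(a)]$. Lemma \ref{lem4} again gives continuous chains, now of a length that depends on $a$. The next section shows that some additional hypothesis of this kind is needed.
\end{remark}

\section{Optimality: a rotation and a transport equation}

In this section $\theta_1>0$. The systems have no inputs, so we omit $u$ and $\mu$. The function $V$ is arbitrary, subject only to \eqref{sand}.

\subsection{A rotation}

Let $\theta_1<\theta_2$, $n=\lceil\theta_1/\Delta\rceil$ and $\theta=(\theta_1+\theta_2)/2$. Since $n\Delta<\theta_2$, we can choose $L$ and $K$ with
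\[
\Delta<L<\theta_2/n,\qquad 1<K<1/\sin\big(\pi\Delta/(2L)\big).
\]
On $X=\mathbb C\cong\R^2$ consider the linear system
\begin{equation}\label{rot}
\dot x=\frac{i\pi}{L}\,x,\qquad g(x)=K\operatorname{Im}\big(e^{-i\pi\theta/L}x\big).
\end{equation}

\begin{proposition}\label{prop2}
System \eqref{rot} is uniformly ISS over $[\theta_1,\theta_2]$. For any $V$, every Chetaev chain from $a$ to $b\le a$ has length at least $m_*$. Moreover, no pair $V,W$ satisfies \eqref{pair} and \eqref{dt}.
\end{proposition}

The proof is in the Appendix. So for every such interval, Theorem \ref{th1} covers planar linear systems to which the theorem of \cite{DS} cannot be applied with any choice of functions.

\subsection{A transport equation}

One might hope to use fewer functions by coupling them through other inequalities than (C1) and (C2). The following notion covers such attempts.

\begin{definition}
A continuous map $\Pi:X\to\R^m$ \emph{certifies the passage from $a$ to $b$} if, for all $T\in[\theta_1,\theta_2]$, $0<\tau<T$ and $x,x'\in X$,
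\[
V(x)\le a,\quad \Pi(x')=\Pi(\phi_c(\tau,x))\quad\Longrightarrow\quad V\big(g(\phi_c(T-\tau,x'))\big)\le b .
\]
\end{definition}

In words, the estimate must survive when the state is replaced once, during the flow, by another state with the same value of $\Pi$. If continuous functions $W_1,\dots,W_m$ form a chain, then $\Pi=(W_1,\dots,W_m)$ has this property. Indeed, $\Pi$ is continuous along the modified path, and this path is a solution immediately to the right of each time, so the proof of Lemma \ref{lem1} applies to it.

The property also holds if there is a timer-dependent function $H(t,\Pi(x))$ that does not increase along the flow, is nonpositive for $t=0$ and $V(x)\le a$, and is positive whenever $t\in[\theta_1,\theta_2]$ and $V(g(x))>b$. More generally, it holds whenever the estimate is derived from a comparison system for the components of $\Pi$. If such a system involves $V$ itself, then $V$ counts as a component.

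Let $X=C_0(\R_+,\ell^1)$, the separable space of continuous functions that vanish at infinity, with the supremum norm. The flow is given by $\partial_tx=\partial_zx$, that is, $\phi_c(t,x)=x(\cdot+t)$. Consider the equivalent norm
\[
N(x)=\max\Big\{\tfrac14\|x\|,\ \max_{\theta_1\le z\le\theta_2}\|x(z)\|\Big\}.
\]
Let $Q:\ell^1\to X$ be linear and map the open unit ball onto $\{N<1\}$. We define two systems $\Sigma^1$ and $\Sigma^2$ by the jump maps
\[
g_1(x)=\tfrac12\,Qx(0),\qquad g_2(x)=\frac{Qx(0)}{1+\|x(0)\|}.
\]
The first map is linear and the second is globally Lipschitz. Both systems are regular and satisfy Assumption \ref{as1}. For $T\in[\theta_1,\theta_2]$ we have $\|x(T)\|\le N(x)$. Hence \eqref{cycle} holds for $V=N$, with $\rho(a)=a/2$ and $\rho(a)=a/(1+a)$ respectively. By Proposition \ref{prop1}, both systems are uniformly ISS over $[\theta_1,\theta_2]$.

\begin{theorem}\label{th2}
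Let $0<\theta_1\le\theta_2$, let $V$ satisfy \eqref{sand}, and let $\Pi:X\to\R^m$ be continuous.

{\rm(a)} If, for $\Sigma^1$, the map $\Pi$ certifies the passage from some $a>0$ to some $b\le a$, then $\theta_1<\theta_2$ and $m\ge m_*$.

{\rm(b)} For $\Sigma^2$ there is $a>0$ such that $\Pi$ certifies no passage from $a$ to any $b<a$.
\end{theorem}

The proof is in the Appendix. By (a), the number $m_*$ and the restriction $\theta_1<\theta_2$ in Theorem \ref{th1}(c) do not come from the special form of a chain. A map that certifies all passages from $\rho^k(1)$ to $\rho^{k+1}(1)$ also certifies a passage from every $a>0$ to some $b<a$. So by (b), no finite family of continuous functions can replace the chains of all levels.

\section{Conclusions}

For continuous systems, uniform ISS over a nondegenerate interval of positive dwell-times is equivalent to the existence of a time-invariant Lyapunov function with Chetaev chains. Neither the flow nor the jumps need to be stable. The worst-case number of auxiliary functions per level is exactly $2\lceil\theta_1/(\theta_2-\theta_1)\rceil+1$, and for linear systems one chain serves all levels. As usual in converse theorems, our construction uses the solutions of the system, and it gives continuous or Lipschitz functions. We have not determined when they can be chosen smooth. The corresponding questions for average dwell-time constraints are also left open.

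\section{Appendix}

\subsection{Proof of Corollary \ref{cor1}}

\emph{Choice of $\rho$ and $\eps$.} By Assumption \ref{as1} there is $R\in\Ki$ with $R(a)\ge a$ such that $V(\phi_c(t,x,u))\le R(a)$ for $V(x)\le a$, $\|u\|\le a$ and $t\le\theta_2$. For $a>0$ put
\[
p(a)=\inf\Big\{s>0:\int_s^a\frac{dz}{\vph_1(z)}\le\theta_1\Big\},\qquad
q(a)=\max\Big\{s\in[a,R(a)]:\int_a^s\frac{dz}{\vph_2(z)}\le\theta_2\Big\}.
\]
Both functions are continuous and nondecreasing. If $0<s\le p(a)$, then $\int_s^adz/\vph_1\ge\theta_1$, so $\psi_1(s)<a$ by \eqref{dt}. If $0<s\le q(a)$, then $\int_a^sdz/\vph_2\le\theta_2$, so $\psi_2(s)<a$. Let $\bar\psi_i(s)=\max_{[0,s]}\psi_i$. Then
\[
\rho(a)=\tfrac12\big(a+\max\{\bar\psi_1(p(a)),\bar\psi_2(q(a))\}\big),\qquad\rho(0)=0,
\]
belongs to $\Ki$. For $a>0$ it is less than $a$, and it is at least as large as $a/2$, $\bar\psi_1(p(a))$ and $\bar\psi_2(q(a))$. Define $\kappa\in\Ki$ by $\kappa(a)+\bar\psi_1(\kappa(a))=a/2$. Choose $\eps\in\Ki$ so small that
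\[
\eps(a)\le a,\qquad \alpha_2(\chi(\eps(a)))\le\kappa(a),\qquad
\alpha_2\big(\xi(\chi(\eps(a)))+\eta(\eps(a))\big)\le a/2 .
\]

\emph{The chain.} Fix $a>0$, consider inputs bounded by $\eps(a)$, and put $c=\max\{p(a),\kappa(a)\}\in(0,a]$. Then $\int_c^adz/\vph_1\le\theta_1$ and $\bar\psi_1(c)\le\rho(a)$, and \eqref{pair} applies wherever $V\ge c$.

Let $\widetilde V=c$ on $G^+$ and $\widetilde V=\max\{V,c\}$ elsewhere. This function is lower semicontinuous. If $\widetilde V(x)>c$, then $\widetilde V=V$ near $x$ and $\dot V(x,u)\le-\vph_1(V(x))$. If $\widetilde V(x)=c$, then $\widetilde V(x(t))=c$ for small $t$. This follows from continuity if $V(x)<c$ or $W(x)>0$, from $\dot W>0$ if $V(x)\ge c$ and $W(x)=0$, and from $\dot V<0$ if $V(x)=c$ and $W(x)<0$. Thus $\widetilde V$ is right-continuous along solutions. The set $A=\{\widetilde V\le a\}$ is closed and contains $G_0$, and a solution that starts in $A$ stays there for a positive time.

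Put $h_1=\theta_2$, $h_2=\theta_1$, $W_1=-1$ outside $A$, and
\[
W_1=\max\Big\{-1,\ \theta_2-\int_a^{\max\{V,a\}}\frac{dz}{\vph_2(z)}\Big\}\ \text{ on }A,\qquad
W_2=-\int_c^{\widetilde V}\frac{dz}{\vph_1(z)}\ \text{ on }X.
\]
Both functions are upper semicontinuous, and (C4) is clear. Condition (C1) holds because $W_1=\theta_2$ on $G_0$ and $\dot V\le\vph_2(V)$ wherever $V\ge a$. Condition (C2) follows from $G_1\subset A$ and the properties of $\widetilde V$.

By Remark \ref{rem1} it remains to check (C3) for $x\in G_2$ with $V(x)\le R(a)$. If $\|x\|<\chi(\eps(a))$, then $V(g(x,\mu))\le a/2$. Otherwise \eqref{pair} applies, and either $x\in G^+$ and $V(x)\le q(a)$, or $x\in G^-$ and $V(x)\le c$. In all cases $V(g(x,\mu))\le\rho(a)$. Theorem \ref{th1}(a) gives uniform ISS.

\emph{Sharpness.} Let $X=\R$, $V(x)=|x|$ and $W(x)=x$, without inputs. Suppose that the first inequality in \eqref{dt} fails at $s$, so that $\lambda=\theta_1^{-1}\int_s^{\psi_1(s)}dz/\vph_1\ge1$. Take $\dot x=\lambda\vph_1(|x|)$ and $g(x)=-\psi_1(|x|)$ for $x<0$, and $\dot x=0$ and $g(x)=0$ for $x\ge0$. With $T_k=\theta_1$ there is a periodic solution that flows from $-\psi_1(s)$ to $-s$ and jumps back.

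Suppose that the second inequality fails at $s$. Put $s'=\min\{s,\psi_2(s)\}$ and $\lambda=\theta_2^{-1}\int_{s'}^sdz/\vph_2\in[0,1]$. Let $\zeta:(0,\infty)\to[0,1]$ be Lipschitz, with compact support, and equal to $1$ on $[s',s]$. Take $\dot x=\lambda\zeta(x)\vph_2(x)$ and $g(x)=\min\{s,\psi_2(x)\}$ for $x>0$, and $\dot x=\vph_1(|x|)$ and $g(x)=0$ for $x\le0$. With $T_k=\theta_2$ there is a periodic solution that flows from $s'$ to $s$ and jumps back.

Both systems have unique forward solutions and satisfy Assumption \ref{as1} and \eqref{pair}. \qed

\subsection{Proof of Proposition \ref{prop2}}

After the first jump the state is real. Each further period of flow with its jump multiplies it by $K\sin(\pi(T_k-\theta)/L)$. The modulus of this factor is at most $K\sin(\pi\Delta/(2L))<1$, which gives uniform ISS.

Suppose that there is a chain of length $m\le2n$ from $a$ to $b\le a$. It has at most $n$ odd indices and $r_m\ge\theta_2$. So some odd $j$ satisfies $r_j-l_j\ge h_j\ge\theta_2/n>L$. Let $s^*=\sup\{s:[-s,s]\subset G_0\}$, which is positive and finite by \eqref{sand}, and let $0<s<s^*$.

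The solution $x(t)=se^{i\pi t/L}$ lies in $G_0$ at the times $0,L,2L,\dots$. By Lemma \ref{lem1}(iii) it lies in $G_j$ on all intervals $kL+[l_j,r_j]$, and these cover $[l_j,\infty)$. So the circle $|x|=s$ is contained in $G_j$. This circle is a periodic orbit, and by Lemma \ref{lem1}(i), (ii) it is contained in $G_{j+1},\dots,G_m$ as well. Its image under $g$ is $[-Ks,Ks]$, which lies in $G_0$ by (C3). Letting $s\to s^*$ we get $Ks^*\le s^*$, a contradiction.

Every point of the circle is reached from $\pm s\in G_0$ within time $L<\theta_2$. So the argument also applies when (C3) is weakened as in Remark \ref{rem1}. A pair with \eqref{pair} and \eqref{dt} would give such a chain of length $2\le2n$ by the previous subsection, so no such pair exists. \qed

\subsection{Proof of Theorem \ref{th2}}

Both parts use the following observation.

\begin{lemma}\label{lem5}
Let $M>m$, $0<z_1<\dots<z_M$ and $y_1,\dots,y_M\in\ell^1$. Let $J_i\ni z_i$ be closed intervals of length $\Delta$ with $\max J_i<\theta_2$. Then there are an index $i$, states $x,x'\in X$, and times $T\in[\theta_1,\theta_2]$ and $0<\tau<T$, such that $\Pi(x')=\Pi(\phi_c(\tau,x))$, $x'(T-\tau)=y_i$, and
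\[
N(x)\le\max\Big\{\tfrac14\max_j\|y_j\|,\ \max_{j\ne i,\ z_j\in J_i}\|y_j\|\Big\},
\]
where an empty maximum is zero.
\end{lemma}

\begin{proof}
Choose continuous $\zeta_j:\R\to[0,1]$ with $\zeta_j(z_j)=1$ and disjoint compact supports in $(0,\infty)$. Take the supports so small that $\zeta_j=0$ on $J_i$ whenever $z_j\notin J_i$. For $p$ on the boundary of $[-1,1]^M$ put
\[
f_p=\sum_{j=1}^M(p_j)_+\,\zeta_j\,y_j .
\]
The restriction of $f_p$ to $\R_+$ lies in $X$ and depends continuously on $p$. By the Borsuk--Ulam theorem, $\Pi(f_p)=\Pi(f_{-p})$ for some $p$. After exchanging $p$ and $-p$ if necessary, we have $p_i=-1$ for some $i$.

Put $\tau=\theta_2-\max J_i>0$, so that $J_i+\tau=[\theta_1,\theta_2]$. Let $T=\tau+z_i$, $x=f_p(\cdot-\tau)$ and $x'=f_{-p}$. Then $\phi_c(\tau,x)=f_p$ and $x'(z_i)=y_i$. The values of $x$ on $[\theta_1,\theta_2]$ are the values of $f_p$ on $J_i$, and the $i$th term of $f_p$ vanishes. This gives the bound for $N(x)$.
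\end{proof}

(a) Let $n\ge0$ be any integer with $n\Delta<\theta_2$. We show that $m\ge2n+1$. This proves (a), since every $n$ is allowed if $\Delta=0$, and $n=\lceil\theta_1/\Delta\rceil$ is allowed if $\Delta>0$.

Suppose that $M:=2n+1>m$. For $\delta>0$ so small that $\delta+n(\Delta+2\delta)<\theta_2$, put
\begin{align*}
z_{2k+1}&=\delta+k(\Delta+2\delta), & J_{2k+1}&=[z_{2k+1}-\Delta,\,z_{2k+1}], && 0\le k\le n,\\
z_{2k+2}&=z_{2k+1}+\delta, & J_{2k+2}&=[z_{2k+2},\,z_{2k+2}+\Delta], && 0\le k<n.
\end{align*}
Then $\max J_i\le z_M<\theta_2$, and $J_i$ contains no $z_j$ with $j\ne i$.

Let $r$ be the largest number with $\{N<r\}\subset\{V\le a\}$. It is positive and finite by \eqref{sand}. Choose $e\in X$ with $N(e)<2r$ and $V(e)>a$, and then $y\in\ell^1$ with $Qy=2e$ and $\|y\|<4r$. Apply Lemma \ref{lem5} with all $y_j=y$. We get $N(x)\le\|y\|/4<r$, so $V(x)\le a$. But $g_1(\phi_c(T-\tau,x'))=\frac12Qy=e$ and $V(e)>a\ge b$, a contradiction.

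(b) Suppose that $\Pi$ certifies a passage from every $a>0$ to some smaller value. Let $M=m+1$ and $s_i=1/(2M+1-i)$ for $1\le i\le M+1$. Then $s_{i+1}=s_i/(1-s_i)$ and $s_{M+1}=2s_1$.

For $i\le M$ put $a_i=\sup\{V(x):N(x)<s_i\}\in(0,\infty)$, and let $b_i<a_i$ be such that $\Pi$ certifies the passage from $a_i$ to $b_i$. Choose $e_i$ with $N(e_i)<s_i$ and $V(e_i)>b_i$, and then $y_i'$ with $Qy_i'=e_i$ and $\|y_i'\|<s_i$. The vector $y_i=y_i'/(1-\|y_i'\|)$ satisfies
\[
\|y_i\|<s_{i+1},\qquad \frac{Qy_i}{1+\|y_i\|}=e_i .
\]
Apply Lemma \ref{lem5} with any $0<z_1<\dots<z_M<\theta_2$ and $J_i=[z_i-\Delta,z_i]$. Here $j\ne i$ and $z_j\in J_i$ imply $j<i$, and hence $\|y_j\|<s_i$. Also $\frac14\|y_j\|<s_1$ for all $j$. So $N(x)<s_i$ and $V(x)\le a_i$. But $g_2(\phi_c(T-\tau,x'))=e_i$ and $V(e_i)>b_i$, a contradiction. \qed

\end{document}
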